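# A short proof of Schrödinger smoothing in modulation spaces, including the decoupling step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schippa's smoothing theorem for the Schrödinger equation in modulation spaces rests on Bourgain–Demeter decoupling for the paraboloid. We prove both results, in every dimension, from textbook inequalities. The Bourgain–Demeter iteration is replaced by a stopping time for the density of a level set, followed by the computation from the proof of Marcinkiewicz's interpolation theorem.

## 1. Introduction

Let $\Box_k$, $k\in\mathbb Z^d$, be the Fourier multipliers with symbols $\sigma(\cdot-k)$, where $\sigma\in C_c^\infty(\mathbb R^d)$ and $\sum_k\sigma(\cdot-k)=1$. Put
$$\|f\|_{M^s_{p,q}}=\big\|\langle k\rangle^s\|\Box_kf\|_p\big\|_{\ell^q}.$$

**Theorem 1.** *Let $d\ge1$, $2\le p\le\infty$ and $1\le q\le\infty$. The estimate*
$$\|e^{it\Delta}f\|_{L^p([-1,1]\times\mathbb R^d)}\lesssim\|f\|_{M^s_{p,q}}$$
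*holds in each of the following cases:*

- (i) $s>s_0(p,q):=\max\{0,\ \frac d2-\frac dq,\ d-\frac{d+2}p-\frac dq\}$;
- (ii) $s=0$ *and* $q=1$;
- (iii) $s=0$ *and* $(d,p,q)=(1,4,2)$.

This contains all of Schippa's theorem [S, Theorem 1.1]. Case (i) gives his parts (A) and (B). It also gives (C), because his threshold $2(1-\frac1q)(\frac d2-\frac{d+2}p)$ is at least $s_0(p,q)$ when $q\le2$ and $p\ge2+\frac4d$. Cases (ii) and (iii) are (D) and (E). The range (i) was recorded by Lu [Lu].

The difficulty lies in the following theorem of Bourgain and Demeter [BD1], which [S] and [Lu] quote. The *spectrum* of a function is the support of its Fourier transform. Set
$$\Theta(\xi,\delta)=\{(\eta,\omega)\in\mathbb R^d\times\mathbb R:\ |\eta-\xi|\le\delta,\ |\omega-|\eta|^2|\le\delta^2\}.$$
For $N\ge1$, let $D(N)$ be the least constant such that
$$\Big\|\sum_{\xi\in\Xi}F_\xi\Big\|_p\le D(N)\Big(\sum_{\xi\in\Xi}\|F_\xi\|_p^2\Big)^{1/2}$$
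whenever $\delta>0$, $\Xi$ is a $\delta$-separated subset of a half-open cube of side $N\delta$, and each $F_\xi$ is a Schwartz function with spectrum in $\Theta(\xi,\delta)$.

**Theorem 2.** *If $2<p\le2+\frac4d$, then $D(N)\lesssim_\varepsilon N^\varepsilon$ for every $\varepsilon>0$.*

Theorem 1 in turn implies Theorem 2 (see the end of Section 6). Simplifying Theorem 1 therefore means simplifying decoupling itself.

### Previous proofs

The simplest proofs of Theorem 2 in all dimensions that I know are the streamlined versions of [BD1] in [BD2] and [GZ]. They start from the multilinear Kakeya inequality [BCT], for which Guth [G1] gave a short proof, and derive a ball inflation lemma. They iterate that lemma, together with orthogonality and Hölder's inequality, on a family of multilinear mixed norms. A comparison of linear and multilinear decoupling constants then allows a bootstrap on the exponent. The original proof [BD1] uses multilinear restriction and wave packet interpolation in place of ball inflation.

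For $d=1$ there are other proofs [Li, GLYZ, GMW, Du], and the last two improve on the loss $N^\varepsilon$. For $d=2$, Oh [Oh] gave a short proof of the weaker $\ell^p$ decoupling inequality. These results do not give Theorem 1 in full.

### What is new

The new step is Proposition 5. Let $X$ be a level set of the broad part of $F=\sum F_\xi$. Around each point of $X$ we find a scale $L$ such that $X$ has density greater than $\rho$ at scale $L$, and density at most about $\rho^2$ at scale $L^2$. We then split $F$ into a small part and a large part. Multilinear restriction at scale $L$ shows that the small part accounts for at most half of $X$. The same estimate at scale $L^2$ bounds the other half, and the powers of $\rho$ cancel exactly when $p=2+\frac4d$.

This one step replaces ball inflation, the multilinear decoupling constants and their iteration. The proof uses no wave packets, no Kakeya estimate and no dyadic pigeonholing. We also prove the multilinear restriction estimate that we need.

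Several ideas are borrowed:

- The broad–narrow decomposition is from [BG]. The use of two hyperplanes to obtain a triangle inequality is from [G2].
- The repeatedly squared scales and the induction on dimension are from [BD1].
- Lemma 3 is a form of the Bennett–Carbery–Tao theorem [BCT]. Its proof follows the induction of Guth [G1] and Bejenaru [Be], with the inductive step reduced to Bernstein's inequality.
- Splitting by amplitude is related to the pruning in [GMW]. Multilinear restriction is combined with densities of sets in [DZ].
- Case (iii) is the classical Córdoba–Fefferman argument.

## 2. Notation and standard facts

Put $n=d+1$, $\gamma(\xi)=(\xi,|\xi|^2)$ and $\nu(\xi)=(-2\xi,1)$. In Sections 2–5 we fix $2<p\le2+\frac4d$, a number $\varepsilon>0$ with $1/\varepsilon\in\mathbb N$, and a large power of two $K$. Constants may depend on $d,p,\varepsilon$. Dependence on $K$ is shown by a subscript.

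**Two inequalities.** Let $\mu_1,\dots,\mu_n\in W^{1,1}(\mathbb R^n)$ and let $\nu_1,\dots,\nu_n$ be a basis of $\mathbb R^n$. The Loomis–Whitney inequality, in Gagliardo's form, states that
$$\int\prod_{j=1}^n|\mu_j|^{1/d}\le|\det(\nu_1,\dots,\nu_n)|^{-1/d}\prod_{j=1}^n\|\nu_j\cdot\nabla\mu_j\|_1^{1/d}.\tag{1}$$
For the standard basis this follows from $|\mu_j|\le\int|\partial_j\mu_j|\,dz_j$ and repeated use of Hölder's inequality, as in the usual proof of the Sobolev inequality. A linear change of variables gives the general case.

Bernstein's inequality states that $\|\nu\cdot\nabla\mu\|_1\lesssim a\|\mu\|_1$ if $|\nu\cdot\zeta|\le a$ for all $\zeta$ in the spectrum of $\mu$.

**Symmetries.** If $A$ is a similarity of $\mathbb R^d$ with ratio $a$, then
$$(\eta,\omega)\mapsto\big(A\eta,\ |A\eta|^2+a^2(\omega-|\eta|^2)\big)\tag{2}$$
is affine and maps $\Theta(\xi,\delta)$ onto $\Theta(A\xi,a\delta)$. Invertible affine changes of frequency preserve decoupling inequalities. They also preserve the $L^1$ norms of kernels of Fourier multipliers.

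**Cubes in space.** An *$R$-cube* is a dyadic cube in $\mathbb R^n$ of side $R$. A *cell* is a $K^2$-cube. We write $G^*(z)$ for the supremum of $|G|$ on the cell containing $z$. The *density* of a set $X$ in a cube $B$ is $|X\cap B|/|B|$.

Fix a Schwartz function $\psi$ with spectrum in $\{|\zeta|\le\frac12\}$ and with $|\psi|\ge1$ on $[-2,2]^n$. For an $R$-cube $B$ with centre $c_B$, put $\psi_B(z)=\psi((z-c_B)/R)$. Multiplication by $\psi_B$ enlarges spectra by at most $1/(2R)$. For $r\ge2$, the sum of $|\psi_B|^r$ over all $R$-cubes is bounded uniformly in $R$.

**Cubes in frequency.** Let $\mathcal P_L$ be the partition of $[0,1)^d$ into cubes of side $1/L$. The letter $\tau$ always denotes an element of $\mathcal P_K$, and $2\tau$ is its closed concentric double.

A set $S\subset\mathcal P_K$ is *flat* if some affine hyperplane of $\mathbb R^d$ meets $2\tau$ for every $\tau\in S$. Subsets of flat sets are flat. For a family of functions $G=(G_\tau)$ and $\alpha>0$, put
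$$E_\alpha(G)=\big\{z\in\mathbb R^n:\ \{\tau:G_\tau^*(z)>\alpha\}\text{ is not flat}\big\}.$$

## 3. Multilinear restriction

**Lemma 3.** *For each $\beta>0$ there is $M\ge2$ with the following property. Let $\xi_1,\dots,\xi_n\in[-1,2]^d$ satisfy $|\det(\nu(\xi_1),\dots,\nu(\xi_n))|\ge\beta$, and let $U_j$ be the ball of radius $1/M$ about $\xi_j$. If $R\ge1$ and $G_j\in L^2$ has spectrum within $O(1/R)$ of $\gamma(U_j)$, then*
$$\int\prod_{j=1}^n(G_j^*)^{2/d}\lesssim_{K,\beta}R^{\varepsilon-n/d}\prod_{j=1}^n\|G_j\|_2^{2/d}.$$

*Proof.* For $R>0$, let $\Lambda(R)$ be the supremum of the left side over all $G_j$ with $\|G_j\|_2=1$ and spectrum within $1/R$ of $\gamma(U_j)$. Then $\Lambda$ is nonincreasing. It is finite by Hölder's inequality, since the Sobolev embedding on each cell gives
$$\|G_j^*\|_{2n/d}\le\|G_j^*\|_2\lesssim_K\|G_j\|_{H^n}\lesssim_R1.$$
It therefore suffices to prove that
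$$\Lambda(MR)\le C\beta^{-1/d}M^{-n/d}\Lambda(R)\qquad(R\ge K^2),\tag{3}$$
with $C$ independent of $M$. We can then choose $M^\varepsilon\ge C\beta^{-1/d}$ and iterate.

Let $G_1,\dots,G_n$ be admissible for $\Lambda(MR)$. Put
$$G_{j,z}(y)=\psi\Big(\frac{z-y}R\Big)G_j(y),\qquad\mu_j(z)=\|G_{j,z}\|_2^2.$$
The spectrum of $G_{j,z}$ is within $1/R$ of $\gamma(U_j)$. Also $G_{j,z}^*\ge G_j^*$ on $z+[-R,R]^n$. Apply the definition of $\Lambda(R)$ to the functions $G_{j,z}$ and integrate in $z$:
$$(2R)^n\int\prod_j(G_j^*)^{2/d}\le\Lambda(R)\int\prod_j\mu_j^{1/d}.\tag{4}$$

We have $\mu_j=|G_j|^2*|\psi(\cdot/R)|^2$, so $\|\mu_j\|_1\lesssim R^n$. Moreover, every $\zeta$ in the spectrum of $\mu_j$ satisfies
$$|\zeta|\le\frac1R,\qquad\zeta=\gamma(\eta)-\gamma(\eta')+O\Big(\frac1{MR}\Big)\quad\text{for some }\eta,\eta'\in U_j.$$
Thus $|\eta-\eta'|\lesssim1/R$, and
$$\nu(\xi_j)\cdot\zeta=(\eta+\eta'-2\xi_j)\cdot(\eta-\eta')+O\Big(\frac1{MR}\Big)=O\Big(\frac1{MR}\Big).$$
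Bernstein's inequality gives $\|\nu(\xi_j)\cdot\nabla\mu_j\|_1\lesssim R^d/M$. By (1), the last integral in (4) is $O(\beta^{-1/d}M^{-n/d}R^n)$. This proves (3). ∎

We will use only the following consequence.

**Lemma 4.** *Let $B$ be an $R$-cube with $R\ge K^2$. Let each $G_\tau$ be a Schwartz function with spectrum within $O(1/R)$ of $\gamma(2\tau)$. Then*
$$\frac{|E_\alpha(G)\cap B|}{|B|}\lesssim_KR^\varepsilon\Big(\frac1{\alpha^2|B|}\sum_\tau\|\psi_BG_\tau\|_2^2\Big)^{n/d}.$$

*Proof.* Suppose that $S$ is not flat, and choose any point $\xi_\tau\in2\tau$ for each $\tau\in S$. These points lie in no hyperplane, so some $n$ of the vectors $\nu(\xi_\tau)$ have nonzero determinant. By compactness, the largest such determinant has modulus at least some $\beta=\beta(K)>0$, for all $S$ and all choices of points. Take $M$ from Lemma 3 for this $\beta$.

Cover each $2\tau$ by $O_K(1)$ balls $U$ of radius $1/M$ centred in $2\tau$. By partitioning the spectrum, write $\psi_BG_\tau=\sum_UG_{\tau,U}$, where $G_{\tau,U}$ has spectrum within $O(1/R)$ of $\gamma(U)$ and $\|G_{\tau,U}\|_2\le\|\psi_BG_\tau\|_2$.

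Let $z\in E_\alpha(G)\cap B$. For each $\tau$ in a non-flat set there is a ball $U$ with $G_{\tau,U}^*(z)\gtrsim_K\alpha$. Some $n$ of these balls satisfy the hypothesis of Lemma 3. Apply that lemma and Chebyshev's inequality to each of the $O_K(1)$ possible $n$-tuples. This gives
$$|E_\alpha(G)\cap B|\lesssim_KR^{\varepsilon-n/d}\Big(\alpha^{-2}\sum_\tau\|\psi_BG_\tau\|_2^2\Big)^{n/d}.$$
Divide by $|B|=R^n$ and use $n+n/d=n^2/d$. ∎

## 4. The main step

Let $L_0\ge K^2$ be a power of two, and put
$$L_{i+1}=L_i^2,\qquad J=n/\varepsilon.$$
Let $F=\sum_{\xi\in\Xi}F_\xi$, where $\Xi\subset[0,1)^d$ is finite and $F_\xi$ is a Schwartz function with spectrum within $1/L_J$ of $\gamma(\xi)$. For a cube $\theta$ and a scale $L$, write
$$F_\theta=\sum_{\xi\in\Xi\cap\theta}F_\xi,\qquad\|F\|_{(L)}=\Big(\sum_{\theta\in\mathcal P_L}\|F_\theta\|_p^2\Big)^{1/2}.$$
The *broad part* of $F$ is the function
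$$b(z)=\min\big\{\alpha\ge0:\ \{\tau:F_\tau^*(z)>\alpha\}\text{ is a union of two flat sets}\big\}.$$
It is constant on cells.

**Proposition 5.** *With a constant independent of $L_0$ and $F$,*
$$\|b\|_p^p\lesssim_K\sum_{i=0}^{J-1}L_i^{3\varepsilon}\|F\|_{(L_i)}^p.$$

*Proof.* **Step 1: choose the scale.** Put $\rho_i=L_i^{i\varepsilon-n}$, so that
$$\rho_0=L_0^{-n},\qquad\rho_J=1,\qquad\rho_{i+1}=L_i^{2\varepsilon}\rho_i^2.$$
For $\alpha>0$ let $X^\alpha=\{b>2\alpha\}$. Let $X_i^\alpha$ be the set of $z\in X^\alpha$ such that the density of $X^\alpha$ is

- greater than $\rho_i$ in the $L_i$-cube containing $z$, and
- at most $\rho_{i+1}$ in the $L_{i+1}$-cube containing $z$.

Since $X^\alpha$ is a union of cells, its density exceeds $\rho_0$ in every $L_0$-cube that it meets. Its density never exceeds $\rho_J=1$. Hence $X^\alpha=\bigcup_{i<J}X_i^\alpha$.

Fix $i<J$, and write $L=L_i$ and $\rho=\rho_i$. For $\theta\in\mathcal P_L$ put $a_\theta=\|F_\theta\|_p$, and discard those $\theta$ with $a_\theta=0$. By homogeneity, it suffices to show that
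$$\int_0^\infty\alpha^{p-1}|X_i^\alpha|\,d\alpha\lesssim_KL^{3\varepsilon}\qquad\text{when }\sum_\theta a_\theta^2=1.\tag{5}$$

**Step 2: split the function.** The spectrum of $F_\theta$ is within $L^{-2}$ of $\gamma(\theta)$. It therefore lies in $\Theta(c_\theta,C/L)$, where $c_\theta$ is the centre of $\theta$. Transporting a fixed bump function by (2), we obtain $\phi_\theta$ with $\|\phi_\theta\|_1\lesssim1$, such that $\hat\phi_\theta$ equals $1$ on that set and is supported in $\Theta(c_\theta,2C/L)$.

Let $\kappa\in(0,1]$, to be chosen independently of $\alpha$. Then $F_\theta=v_\theta+w_\theta$, where
$$v_\theta=\phi_\theta*\big(F_\theta\mathbf 1_{|F_\theta|\le\kappa\alpha a_\theta}\big),\qquad w_\theta=\phi_\theta*\big(F_\theta\mathbf 1_{|F_\theta|>\kappa\alpha a_\theta}\big).$$
Put $v_\tau=\sum_{\theta\subset\tau}v_\theta$ and $w_\tau=\sum_{\theta\subset\tau}w_\theta$. Since $L\ge K^2$ and $K$ is large, these Schwartz functions have spectra within $O(L^{-2})$ of $\gamma(2\tau)$. So Lemma 4 applies to them with $R=L$ and with $R=L^2$.

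If both $\{\tau:v_\tau^*(z)>\alpha\}$ and $\{\tau:w_\tau^*(z)>\alpha\}$ are flat, then $b(z)\le2\alpha$. Thus
$$X^\alpha\subset E_\alpha(v)\cup E_\alpha(w).\tag{6}$$

**Step 3: the small part, at scale $L$.** Let $B$ be an $L$-cube. The spectra of the functions $\psi_Bv_\theta$ have bounded overlap, and $\|v_\theta\|_\infty\lesssim\kappa\alpha a_\theta$. By Plancherel's theorem,
$$\sum_\tau\|\psi_Bv_\tau\|_2^2\lesssim\sum_\theta\|\psi_Bv_\theta\|_2^2\lesssim\kappa^2\alpha^2|B|.$$
By Lemma 4, the density of $E_\alpha(v)$ in $B$ is at most $C_KL^\varepsilon\kappa^{2n/d}$, for some $C_K\ge1$. Define $\kappa$ by
$$C_KL^\varepsilon\kappa^{2n/d}=\rho/2.\tag{7}$$
If $B$ meets $X_i^\alpha$, then $X_i^\alpha\cap B=X^\alpha\cap B$, and this set has density greater than $\rho$ in $B$. Hence $Y=X_i^\alpha\setminus E_\alpha(v)$ satisfies $|X_i^\alpha|\le2|Y|$.

**Step 4: the large part, at scale $L^2$.** Now let $B$ be an $L^2$-cube, and let $y$ be the density of $Y$ in $B$. The definition of $X_i^\alpha$ gives $y\le L^{2\varepsilon}\rho^2$. By (6) we have $Y\subset E_\alpha(w)$, so Lemma 4 gives a second bound for $y$. Write $y=y^{1/n}y^{d/n}$ and use the two bounds on the respective factors:
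$$|Y\cap B|\lesssim_KL^{2\varepsilon}\rho^{2/n}\alpha^{-2}\sum_\tau\|\psi_Bw_\tau\|_2^2.$$
Sum over $B$. The spectra of the $w_\theta$ have bounded overlap, so Plancherel's theorem and Young's inequality give
$$|X_i^\alpha|\le2|Y|\lesssim_KL^{2\varepsilon}\rho^{2/n}\alpha^{-2}\sum_\theta\int_{|F_\theta|>\kappa\alpha a_\theta}|F_\theta|^2.$$

**Step 5: integrate in $\alpha$.** Since $p>2$, Fubini's theorem yields
$$\int_0^\infty\alpha^{p-1}|X_i^\alpha|\,d\alpha\lesssim_KL^{2\varepsilon}\rho^{2/n}\sum_\theta\int|F_\theta|^2\Big(\frac{|F_\theta|}{\kappa a_\theta}\Big)^{p-2}=L^{2\varepsilon}\rho^{2/n}\kappa^{2-p}.$$
Finally, $p-2\le4/d$ and (7) give
$$\kappa^{2-p}\le\kappa^{-4/d}=(2C_KL^\varepsilon/\rho)^{2/n}.$$
The powers of $\rho$ cancel, and (5) follows because $n\ge2$. ∎

## 5. Proof of Theorem 2

We use induction on $d$. If $d\ge2$, assume the theorem in dimension $d-1$. It applies to our exponent because $p\le2+\frac4{d-1}$.

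By Cauchy–Schwarz, $D$ is bounded on bounded intervals. Let $N\ge C_0L_J$, with $C_0$ large. By (2), in estimating $D(N)$ we may assume that $\Xi\subset[0,1)^d$ and $\delta=1/N$. Then $F=\sum F_\xi$ is as in Section 4.

**Flat sums.** We claim that for every cell $Q$ and every flat set $S$,
$$\Big\|\sum_{\tau\in S}\psi_QF_\tau\Big\|_p\lesssim K^\varepsilon\Big(\sum_{\tau\in S}\|\psi_QF_\tau\|_p^2\Big)^{1/2}.\tag{8}$$
If $d=1$, then $S$ has $O(1)$ elements and (8) follows from the triangle inequality.

Let $d\ge2$. The spectrum of $\psi_QF_\tau$ lies in $\Theta(c_\tau,C/K)$. Using (2) with a rigid motion, we may assume that the hyperplane associated with $S$ is $\{\eta_d=0\}$. Let a prime denote the first $d-1$ coordinates. On each spectrum we now have $|\eta_d|\lesssim1/K$, and hence $|\omega-|\eta'|^2|\lesssim K^{-2}$.

Consequently, when the space variable $x_d$ is fixed, $\psi_QF_\tau$ has spectrum in the lower-dimensional set $\Theta(c_\tau',C'/K)$. The centres $c_\tau$ are $1/K$-separated and lie within $O(1/K)$ of the hyperplane. So the points $c'_\tau$ split into $O(1)$ families, each $C'/K$-separated and of diameter $O(1)$. Apply the induction hypothesis to each family, take the $L^p$ norm in $x_d$, and use Minkowski's inequality. This proves (8).

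**The recursion.** On a cell $Q$, the set $\{\tau:F_\tau^*>b\}$ is a disjoint union of two flat sets. The remaining $\tau$ contribute at most $K^db$ to $|F|$. By (8),
$$\|F\|_{L^p(Q)}\le CK^\varepsilon\Big(\sum_\tau\|\psi_QF_\tau\|_p^2\Big)^{1/2}+K^d\|b\|_{L^p(Q)}.$$
Take the $\ell^p$ norm in $Q$. Minkowski's inequality and Proposition 5 give
$$\|F\|_p\le CK^\varepsilon\|F\|_{(K)}+C_K\sum_{i<J}L_i^{2\varepsilon}\|F\|_{(L_i)}.$$
By the definition of $D$, we have $\|F\|_{(L)}\le D(N/L)(\sum_\xi\|F_\xi\|_p^2)^{1/2}$. Therefore $H(N)=N^{-3\varepsilon}D(N)$ satisfies
$$H(N)\le CK^{-2\varepsilon}H(N/K)+C_K\sum_{i<J}L_i^{-\varepsilon}H(N/L_i).$$
Choose $K$ so that $CK^{-2\varepsilon}\le\frac12$, and then $L_0$ so that $C_KJL_0^{-\varepsilon}\le\frac12$. We obtain
$$H(N)\le\sup_{1\le N'\le N/2}H(N')\qquad(N\ge C_0L_J).$$
Since $H$ is bounded on $[1,C_0L_J]$, it is bounded on $[1,\infty)$. Thus $D(N)\lesssim N^{3\varepsilon}$, where $\varepsilon$ is arbitrarily small. ∎

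## 6. Proof of Theorem 1

Now let $2\le p\le\infty$. Choose $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the support of $\sigma$, and let $\widetilde\Box_k$ have symbol $\chi(\cdot-k)$. Choose a Schwartz function $h$ on $\mathbb R$ with spectrum in $[-1,1]$ and with $|h|\ge1$ on $[-1,1]$. Define
$$T_kg(x,t)=h(t)\,e^{-it\Delta}\widetilde\Box_kg(x).$$
Then $T_k\Box_kf=h(t)e^{-it\Delta}\Box_kf$, and $\sum_k\Box_kf=f$ as distributions. The time interval is symmetric, so it suffices to bound $\sum_kT_k\Box_kf$ in $L^p(\mathbb R^n)$.

Up to translation and modulation, the kernel of $e^{-it\Delta}\widetilde\Box_k$ does not depend on $k$. By Cauchy–Schwarz and Plancherel, its $L^1$ norm is at most $C\|e^{it|\cdot|^2}\chi\|_{H^d}\lesssim\langle t\rangle^d$. Hence
$$\|T_kg\|_{L^p(\mathbb R^n)}\lesssim\|g\|_{L^p(\mathbb R^d)}.\tag{9}$$
If $g$ is Schwartz, then so is $T_kg$. Its Fourier transform is $\hat h(\omega-|\eta|^2)\chi(\eta-k)\hat g(\eta)$, which is supported in $\Theta(k,C)$. For $p<\infty$, bounds for finite sums $\sum T_kg_k$ extend from Schwartz functions to all $g_k\in L^p$, by (9) and density.

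**Case (ii).** This follows from (9) and the triangle inequality.

**Case (i).** We claim that for $N\ge1$ and $\varepsilon>0$,
$$\Big\|\sum_{|k|\le N}T_kg_k\Big\|_p\lesssim N^{s_0(p,q)+\varepsilon}\big\|\,\|g_k\|_p\big\|_{\ell^q}.\tag{10}$$
Put $p_c=2+\frac4d$. The operator in (10) has the following bounds.

| $(1/p,1/q)$ | Bound | Reason |
|---|---|---|
| $(0,1)$ and $(\frac12,1)$ | $O(1)$ | (9) |
| $(\frac12,\frac12)$ | $O(1)$ | (9) and Plancherel |
| $(\frac1{p_c},\frac12)$ | $O(N^\varepsilon)$ | (9) and Theorem 2, after splitting $\mathbb Z^d$ into $O(1)$ classes that are $C$-separated |
| $(0,\frac12)$ | $O(N^{d/2})$ | (9) and Cauchy–Schwarz |

Apply Riesz–Thorin interpolation for the spaces $\ell^q(L^p)$ [BL, §5.1]. It gives the bound $O(N^\varepsilon)$ on the quadrilateral spanned by the first four points. The rest of the region $q\le2$ is the triangle with vertices $(0,1)$, $(\frac1{p_c},\frac12)$ and $(0,\frac12)$. At these vertices the affine function $d-\frac{d+2}p-\frac dq$ equals $0$, $0$ and $\frac d2$, so interpolation gives (10) there too.

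For $q>2$, use the case $q=2$ and Hölder's inequality in $k$, noting that $s_0(p,q)=s_0(p,2)+\frac d2-\frac dq$. This proves (10).

Now take $\varepsilon<s-s_0(p,q)$. Apply (10) with $g_k=\Box_kf$ on each block $2^j\le\langle k\rangle<2^{j+1}$, and sum the resulting geometric series.

**Case (iii).** Let $d=1$ and $u_k=T_kg_k$. A point $(\eta,\omega)$ in the spectrum of $u_ku_l$ satisfies
$$\eta=\eta_1+\eta_2,\qquad2\omega-\eta^2=(\eta_1-\eta_2)^2+O(1),$$
for some $\eta_1=k+O(1)$ and $\eta_2=l+O(1)$. So $(\eta,\omega)$ determines $k+l$ and $|k-l|$ up to $O(1)$, and these spectra have bounded overlap. For finite sums, Plancherel, Cauchy–Schwarz and (9) give
$$\Big\|\sum_ku_k\Big\|_4^4=\Big\|\sum_{k,l}u_ku_l\Big\|_2^2\lesssim\sum_{k,l}\|u_ku_l\|_2^2\lesssim\Big(\sum_k\|g_k\|_4^2\Big)^2.$$
Take $g_k=\Box_kf$ and pass to the limit. ∎

**Remark (Theorem 1 implies Theorem 2).** This is not used above. Let $2<p\le p_c$, and let $F_\xi$ be as in the definition of $D(N)$, with $\delta=1$ and $\Xi\subset[0,N)^d$. Fourier inversion in $t$ gives
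$$h(t)F_\xi(\cdot,t)=\int_{-2}^2e^{it\omega}e^{-it\Delta}f_{\xi,\omega}\,d\omega,\qquad f_{\xi,\omega}=\frac1{2\pi}\int e^{-it\omega}h(t)e^{it\Delta}F_\xi(\cdot,t)\,dt.$$
The kernel bound used for (9) shows that $\|f_{\xi,\omega}\|_p\lesssim\|\langle t\rangle^{-1}F_\xi\|_p$. Applying Theorem 1 with $q=2$ to $\sum_\xi f_{\xi,\omega}$ gives
$$\Big\|\sum_\xi F_\xi\Big\|_{L^p(|t|\le1)}\lesssim N^\varepsilon\Big(\sum_\xi\|\langle t\rangle^{-1}F_\xi\|_p^2\Big)^{1/2}.$$
Take the $\ell^p$ norm over integer translates in time and use Minkowski's inequality. The result is $D(N)\lesssim N^\varepsilon$.
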